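\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\V}{\mathbf V}
\newcommand{\s}{\mathbf s}
\newcommand{\m}{\mathsf m}
\newcommand{\A}{\mathsf A}
\newcommand{\Lc}{\bm{\mathcal L}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ps}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title[Boundary HEM on arbitrary surfaces]{Higher equations of motion for boundary Liouville Conformal Field Theory on arbitrary surfaces, up to the critical coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

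\begin{document}

\begin{abstract}
We prove the higher equations of motion of boundary Liouville Conformal Field Theory, with explicit constants, for every Kac label $(r,s)$, on every compact Riemann surface with boundary, and for every $\gamma\in(0,2]$, the critical value included. We also show that they generate all linear relations between descendants of boundary Vertex Operators. At level two this settles the case $\gamma=\sqrt2$ and corrects the published equation for $\gamma>\sqrt2$.

The proof rests on two facts: the operators $L_n-L_{-n}$ do not depend on the potential, and a primary state is determined by its conformal weight.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The setting: degenerate fields on the boundary}
Let $(\Sigma,g)$ be a compact, connected, oriented surface with non-empty boundary, such that $g$ extends smoothly to the double. Liouville Conformal Field Theory (CFT) is the theory of a random function $\phi$ on $\Sigma$ with action
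\[
\frac1{4\pi}\int_\Sigma\big(|d\phi|_g^2+QR_g\phi\big)\,{\rm dv}_g+\mu\int_\Sigma e^{\gamma\phi}\,{\rm dv}_g+\int_{\partial\Sigma}\mu_\partial\, e^{\frac\gamma2\phi}\,{\rm dl}_g .
\]
Here $R_g$ is the scalar curvature, and
\[
\gamma\in(0,2],\qquad b=\frac\gamma2,\qquad Q=b+\frac1b,\qquad c_L=1+6Q^2,\qquad \Delta_\beta=\frac\beta2\Big(Q-\frac\beta2\Big).
\]
The Vertex Operators are $V_\alpha(z)=e^{\alpha\phi(z)}$ in the bulk and $V_\beta(y)=e^{\frac\beta2\phi(y)}$ on the boundary.

For integers $r,s\ge1$ set
\[
\beta_{r,s}=Q-rb-\frac sb,\qquad \delta_{r,s}=\frac sb-rb,\qquad \beta^*_{r,s}=Q-|\delta_{r,s}|,
\]
so that $\Delta_{\beta^*_{r,s}}=\Delta_{\beta_{r,s}}+rs$. The Verma module of weight $\Delta_{\beta_{r,s}}$ contains a singular vector at level $rs$, created by an operator $S_{r,s}=L_{-1}^{rs}+\cdots$. For example $S_{2,1}=L_{-1}^2+b^2L_{-2}$ and $S_{1,2}=L_{-1}^2+b^{-2}L_{-2}$. The Belavin--Polyakov--Zamolodchikov (BPZ) equation \cite{BPZ} says that $S_{r,s}V_{\beta_{r,s}}=0$. Following Zamolodchikov's work in the bulk \cite{Za}, A.~Belavin and V.~Belavin \cite{BB} predicted that on the boundary this field is instead an explicit multiple of a Vertex Operator. These are the \emph{higher equations of motion} (HEM). Their derivation assumes that there is only one primary field of each weight.

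\subsection{Earlier probabilistic results}
The theory was constructed on the disk in \cite{HRV}, including at $\gamma=2$, and on general surfaces in \cite{Wu}. Ang \cite{Ang} proved the level two BPZ equations on the half-plane $\H$ when the boundary cosmological constants are suitably coupled. This was a key input for the structure constants in \cite{ARSZ}. Zhu \cite{Zhu} treated the BPZ equations with labels $(r,1)$ and $(1,s)$ when $\mu=0$. For bulk BPZ equations with general labels see \cite{WX}.

The closest works are those of Cercl\'e \cite{Cer} and of Baverez and Wu \cite{BW}, which address the level two HEM for $\gamma<2$. The former deals with correlation functions on $\H$, in the weak sense, and the latter with states on the half-disk. Both leave open the higher levels and the label $(2,1)$ at $\gamma=\sqrt2$. On general surfaces, Guillarmou, Rhodes and Wu proved Segal's gluing axioms \cite{GRW1}. They obtained the Virasoro action and the bootstrap when $\gamma<\sqrt2$ or $\mu=0$ \cite{GRW2}; the restriction comes from the domain of the boundary Hamiltonian.

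\subsection{Main results and method of proof}
Correlation functions are defined in Section~\ref{sec:def}. We single out a boundary insertion $V_\beta(0)$ and write $\V=\prod_kV_{\alpha_k}(z_k)\prod_lV_{\beta_l}(y_l)$ for the others. We assume that $\mu>0$, that $\mu_\partial$ is constant between boundary insertions with $\Re\mu_\partial\ge0$, and that the Seiberg bounds hold:
\begin{equation}\label{eq:seiberg}
\alpha_k,\beta_l<Q,\qquad \beta\le Q,\qquad \s\coloneqq\frac\beta2+\sum_k\alpha_k+\sum_l\frac{\beta_l}2-Q\chi(\Sigma)>0 .
\end{equation}
Here $V_Q$ means $\lim_{\beta\uparrow Q}V_\beta/(Q-\beta)$, as in \cite{DKRV}. Let $\mu_L$ and $\mu_R$ be the values of $\mu_\partial$ to the left and to the right of $0$. We call them \emph{regular} if each of them is zero or has positive real part.

\subsubsection{Descendant fields and Ward identities}
We define descendants by varying the metric, as is done for the stress-energy tensor in \cite{KO}. Let $z$ be a holomorphic chart centred at $0$, onto a neighbourhood of $\{|z|\le1\}$ in $\overline\H$, which contains no other insertion. After a Weyl transformation, $g=|dz|^2$ on this chart. Fix a smooth function $\eta$ equal to $0$ on $(-\infty,-\frac23]$ and to $1$ on $[-\frac13,\infty)$. Given integers $n_1,\dots,n_m\ge1$ and small real numbers $\tau_j$, let $f_j$ be the flow at time $\tau_j$ of
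\[
\dot z=-\eta(j-1+\ln|z|)\,z^{1-n_j}.
\]
Its Beltrami coefficient $\nu_j=\bar\partial f_j/\partial f_j$ is supported in $R_j=\{e^{-j}<|z|<e^{1-j}\}$. Let $g_\tau$ equal $|dz+\sum_j\nu_j\,d\bar z|^2$ on the chart and $g$ elsewhere. We set
\begin{equation}\label{eq:desc}
\ps{L_{-n_1}\cdots L_{-n_m}V_\beta(0)\V}_g\coloneqq\partial_{\tau_1}\cdots\partial_{\tau_m}\ps{V_\beta(0)\V}_{g_\tau}\Big|_{\tau=0}.
\end{equation}
By Weyl covariance these are derivatives in the moduli of the marked surface. On $\H$, let $\xi$ run over the points $z_k,\bar z_k,y_l$, write $\Delta_\xi$ for the corresponding conformal weight, and put
\[
\Lc_{-n}=\sum_\xi\big(-\xi^{1-n}\partial_\xi+(n-1)\Delta_\xi\,\xi^{-n}\big).
\]

\begin{theorem}\label{thm:ward}
Let $\gamma\in(0,2]$ and let $\mu_L,\mu_R$ be regular. Then $\ps{V_\beta(0)\V}_{g_\tau}$ is smooth near $\tau=0$. The descendant \eqref{eq:desc} extends linearly to the enveloping algebra $\mc U$ of the $L_{-n}$, $n\ge1$. On $\H$ the correlation function is real analytic in the insertion points, and
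\[
\ps{L_{-n_1}\cdots L_{-n_m}V_\beta(0)\V}_\H=\Lc_{-n_1}\cdots\Lc_{-n_m}\ps{V_\beta(0)\V}_\H .
\]
\end{theorem}

\subsubsection{Higher equations of motion}
Set $N_b=\Gamma(1-b^2)$ for $b<1$, and $N_1=1$. The critical chaos measures are normalised as the limits of $N_b$ times the subcritical ones. Define $\Lambda>0$ and angles $\theta_L,\theta_R$ with $|\Re\theta_{L,R}|\le\frac\pi2$ by
\[
\Lambda=b^{1-b^2}\sqrt{\pi\Gamma(b^2)\mu/N_b},\qquad \Lambda\cos\theta_{L,R}=\pi b^{1-b^2}\mu_{L,R}/N_b .
\]
For $b<1$ this reads $\mu_{L,R}=\sqrt{\mu/\sin(\pi b^2)}\,\cos\theta_{L,R}$. Let $\Gamma_b$ be the double Gamma function, for which
\begin{equation}\label{eq:shift}
\Gamma_b(x+\chi)=\sqrt{2\pi}\,\chi^{\chi x-\frac12}\,\Gamma_b(x)/\Gamma(\chi x),\qquad \chi\in\{b,1/b\}.
\end{equation}
Let $I_r=\{1-r,3-r,\dots,r-1\}$, and define
\begin{equation}\label{eq:kappa}
\kappa_{r,s}=\frac{\Gamma_b(|\delta_{r,s}|)}{\Gamma_b(rb+\frac sb)}\times
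\begin{cases}
\displaystyle\Lambda^r\prod_{n\in I_r}2\Big(\cos\theta_R+(-1)^s\cos(\theta_L+\pi b^2n)\Big)&\text{if }\delta_{r,s}\ge0,\\[3mm]
\displaystyle\Lambda^{s/b^2}\prod_{n\in I_s}2\Big(\cos\frac{\theta_R}{b^2}+(-1)^r\cos\frac{\theta_L+\pi n}{b^2}\Big)&\text{if }\delta_{r,s}<0 .
\end{cases}
\end{equation}
When $\delta_{r,s}=0$, the factor $\Gamma_b(0)$ stands for $\lim_{x\to0}x\Gamma_b(x)$.

\begin{theorem}\label{thm:hem}
Let $\gamma\in(0,2]$ and $r,s\ge1$, and assume \eqref{eq:seiberg} with $\beta=\beta_{r,s}$. If $\mu_L,\mu_R$ are regular, then on every surface $(\Sigma,g)$
\begin{equation}\label{eq:hem}
\ps{S_{r,s}V_{\beta_{r,s}}(0)\V}_g=\kappa_{r,s}\,\ps{V_{\beta^*_{r,s}}(0)\V}_g .
\end{equation}
On $\H$ this is a partial differential equation of order $rs$. It holds in the strong sense for regular $\mu_L,\mu_R$, and in the weak sense whenever $\Re\mu_L,\Re\mu_R\ge0$.
\end{theorem}

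At level two, \eqref{eq:hem} gives the equations of \cite{Cer,BW} for the label $(1,2)$ when $\gamma<2$, and for the label $(2,1)$ when $\gamma<\sqrt2$. The remaining cases are as follows.

\begin{corollary}
Inside correlation functions on any surface, and for regular $\mu_L,\mu_R$,
\[
\Big(\frac1{b^2}L_{-1}^2+L_{-2}\Big)V_{-b}=
\begin{cases}
\sqrt2\,(\mu_L^2+\mu_R^2-\mu)\,V_Q&\text{if }\gamma=\sqrt2,\\[1mm]
\dfrac{2\Lambda^{1/b^2}\Gamma_b(2b-\frac1b)}{b^2\,\Gamma_b(2b+\frac1b)}\Big(\cos\dfrac{\theta_L}{b^2}+\cos\dfrac{\theta_R}{b^2}\Big)V_{\frac2b-b}&\text{if }\sqrt2<\gamma<2,\\[3mm]
(\mu_L+\mu_R)\,V_1&\text{if }\gamma=2 .
\end{cases}
\]
\end{corollary}

The second line disagrees with \cite{Cer,BW}, where the right-hand side is stated to vanish for all $\mu_L,\mu_R$. It does vanish under Ang's coupling $\theta_R-\theta_L=\pm\pi b^2$. That it does not vanish identically can already be seen from Lemmas~\ref{lem:kappa} and~\ref{lem:RZ}, which only use the moments of the chaos on an interval.

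\subsubsection{There are no other equations}
Let $\mc M_\beta=\mc Uv_\beta$ be the Verma module of weight $\Delta_\beta$. To a finite sum $w=\sum_\beta w_\beta v_\beta\in\bigoplus_{\beta\le Q}\mc M_\beta$ we attach the field $\mc O_w=\sum_\beta w_\beta V_\beta$.

\begin{theorem}\label{thm:all}
Let $\gamma\in(0,2]$ and let $\mu_L,\mu_R$ be regular. The following are equivalent.
\begin{enumerate}
\item $\ps{\mc O_w(0)\V}_g=0$ on every surface, whenever each term satisfies \eqref{eq:seiberg}.
\item The same holds on $\H$.
\item $w$ belongs to $\mc J\coloneqq\sum_{r,s\ge1}\mc U\,\big(S_{r,s}v_{\beta_{r,s}}-\kappa_{r,s}v_{\beta^*_{r,s}}\big)$.
\end{enumerate}
In particular, the BPZ equation with label $(r,s)$ holds if and only if $\kappa_{r,s}=0$.
\end{theorem}

\subsubsection{Method}
We cut $\Sigma$ along a half-circle around $0$. The operators $K_n=L_n-L_{-n}$ generate reparametrisations of this arc, so they are the same as in the free theory. They also generate a Verma module from its highest weight vector. This lets us construct all descendants without singular integrals and without knowing the domain of the Hamiltonian. We then prove the uniqueness of primary states assumed in \cite{BB}, which gives \eqref{eq:hem} with some constant independent of the surface.

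To compute the constant we fuse with a level two field, using Ang's equations and an algebraic argument modelled on Dub\'edat's \cite{Dub}. Only the leading term of the fusion is needed: it continues the constant analytically in $\mu_R$ and locates its zeros. The normalisation comes from a formula of Remy and Zhu \cite{RZ}.

Two further ideas are borrowed. Obtaining the Virasoro action from a semigroup of annuli, and comparing it with the free field as the zero mode tends to $-\infty$, comes from \cite{BGKRV,BGKR}. Obtaining analyticity from products of self-adjoint semigroups goes back to L\"uscher and Mack \cite{LM}.

\subsection{Some perspectives}
When $\mu_L$ or $\mu_R$ is purely imaginary and non-zero we only prove the weak form of the equations on $\H$. We do not treat $\Re\mu_\partial<0$. We also stay within the Seiberg bounds, whereas \cite{Cer} allows a slightly larger set of weights defined by meromorphic continuation.

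\section{The probabilistic framework}\label{sec:def}

\subsection{Chaos measures}
Let $|x|_+=\max(1,|x|)$, and let $X$ be the Gaussian Free Field (GFF) on $\overline\H$ with covariance $-\ln|x-y|-\ln|x-\bar y|+2\ln|x|_++2\ln|y|_+$. Write $X_\rho$ for its averages over circles or half-circles of radius $\rho$. For $b<1$ let
\[
\mc A=\lim_{\rho\to0}\rho^{\gamma^2/2}e^{\gamma X_\rho}|dx|^2,\qquad \mc L=\lim_{\rho\to0}\rho^{\gamma^2/4}e^{bX_\rho}dx .
\]
As $b\uparrow1$, the measures $N_b\mc A$ on $\H$ and $N_b\mc L$ on $\R$ converge in probability to multiples of the critical chaos measures (\cite{APS}, \cite[Theorem 3.1]{Pow}). These limits define $\mc A$ and $\mc L$ at $b=1$. They inherit locality and conformal covariance. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:gmc}
As Radon measures on $\overline\H$ and on $\R$, $N_b\mc A$ and $N_b\mc L$ are continuous in probability in $b\in(0,1]$. The masses of a bounded rectangle and of a bounded interval have moments of order $\frac14$ and of all negative orders, bounded locally uniformly in $b$.
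\end{lemma}

Whenever $b$ varies, we keep $\mu/N_b$ and $\mu_\partial/N_b$ fixed.

\subsection{Correlation functions}
Let $X_g$ be the Neumann GFF on $\Sigma$ with zero mean, and $\phi=c+X_g$. Let $\mc V=\mu\mc A(\Sigma)+\int\mu_\partial\,d\mc L$ be the potential of $\phi$, with chaos measures regularised in the metric $g$. Vertex Operators are the limits of $\rho^{\alpha^2/2}e^{\alpha\phi_\rho}$ and $\rho^{\beta^2/4}e^{\beta\phi_\rho/2}$. Following \cite{Wu,GRW1}, for weights less than $Q$ we set
\[
\ps\V_g=\Big(\frac{{\rm v}_g(\Sigma)}{\det{}'\Delta_g}\Big)^{1/2}\int_\R\E\Big[\V(\phi)\,e^{-\frac Q{4\pi}\int R_g\phi\,{\rm dv}_g-\mc V}\Big]dc .
\]
By Girsanov's theorem and the negative moments of $\mc A$, the integral converges if $\s>0$. It is positive for real $\mu_\partial$. It is invariant under diffeomorphisms, and
\begin{equation}\label{eq:weyl}
\ps\V_{e^{2\omega}g}=\exp\Big(\frac{c_L}{24\pi}\int\big(|d\omega|_g^2+R_g\omega\big){\rm dv}_g-\sum_k2\Delta_{\alpha_k}\omega(z_k)-\sum_l\Delta_{\beta_l}\omega(y_l)\Big)\ps\V_g .
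\end{equation}
Given Lemma~\ref{lem:gmc}, the proofs are the same at $\gamma=2$.

On $\overline\H\cup\{\infty\}$, take a radial metric $g$ equal to $|dz|^2$ on a half-disk containing the finite insertions. Then $\ps\V_g$ is the usual half-plane correlation function $\ps\V_\H$ of \cite{HRV,Cer}, up to a factor that does not depend on these insertions. For boundary insertions,
\begin{equation}\label{eq:H}
\Big\langle\prod_lV_{\beta_l}(y_l)\Big\rangle_\H=\prod_{k<l}|y_k-y_l|^{-\frac{\beta_k\beta_l}2}\int_\R e^{\s c}\,\E\Big[e^{-\mu e^{\gamma c}\int W^\gamma d\mc A-e^{bc}\int W^b\mu_\partial\,d\mc L}\Big]dc,
\end{equation}
where $W(x)=|x|_+^{2\s}\prod_l|x-y_l|^{-\beta_l}$. An insertion at $\infty$ contributes only to $\s$.

\subsection{The free field on a half-circle}
Write even distributions on the circle as $\varphi=c+2\sum_{n\ge1}\varphi_n\cos n\theta$. Under $\P$ the $\varphi_n$ are independent centred Gaussians of variance $\frac1{2n}$. The measure $\m=dc\otimes\P$ has formal density $e^{-2\mc E}$, where $\mc E(\varphi)=\frac12\sum n\varphi_n^2$. We set
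\[
(u,F)=\int uF\,d\m,\qquad \mc H_\lambda=\{u:\ e^{\lambda\min(c,0)}u\in L^2(\m)\}.
\]
With $\partial_n=\partial/\partial\varphi_n$, let $\mathbf N=\sum_n(n\varphi_n-\frac12\partial_n)\partial_n$. The space $\mc F$ of polynomials in the $\varphi_n$ is graded by the eigenvalues of $\mathbf N$, called levels. Our test functions form the space $\mc C=\mc C_0\otimes\mc F$, where $\mc C_0$ consists of the smooth functions of $c$ all of whose derivatives decay faster than any exponential.

Put $a_0=-\partial_c$ and, for $n\ge1$, $a_n=-\frac12\partial_n$ and $a_{-n}=n\varphi_n-\frac12\partial_n$. The operators
\[
L_n^0=-Qn\,a_n-\sum_{m\in\mathbb Z}:\!a_{n-m}a_m\!:+\frac{Q^2}4\delta_{n,0}
\]
represent the Virasoro algebra with central charge $c_L$. They satisfy $(L_n^0)^*=L^0_{-n}$ and $L^0_0=-\partial_c^2+\frac{Q^2}4+\mathbf N$. They preserve the Fock module $\mc F_\beta=e^{(\beta-Q)c/2}\mc F$, whose vacuum we denote by $\mathbf 1_\beta$. We use the following classical facts \cite{FF,Fre,IK}.
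\begin{itemize}
\item[(R1)] The map $\mc M_\beta\to\mc F_\beta$, $v_\beta\mapsto\mathbf1_\beta$, is bijective unless $\beta=\beta_{r,s}$ for some $r,s\ge1$. Since $\mc F_\beta$ is dual to $\mc F_{2Q-\beta}$, for $\beta<Q$ it has no singular vector of positive level.
\item[(R2)] The coefficients of $S_{r,s}$ lie in $\mathbb Q[b^2,b^{-2}]$, and $S_{r,s}$ is invariant under $(r,s,b)\mapsto(s,r,1/b)$.
\item[(R3)] For $\beta\le Q$, the maximal proper submodule of $\mc M_\beta$ is generated by the vectors $S_{r,s}v_\beta$ with $\beta_{r,s}=\beta$. If $b^2\notin\mathbb Q$, every singular vector of positive level in $\mc M_{\beta_{r,s}}$ is a multiple of $S_{r,s}v_{\beta_{r,s}}$.
\end{itemize}

Let $k$ be an odd, increasing, analytic diffeomorphism of the circle fixing $0$, and set $\varphi\cdot k=\varphi\circ k+Q\ln k'$. By Douglas' formula for $\mc E$, the difference $\mc E(\varphi)-\mc E(\varphi\cdot k)$ is a quadratic polynomial in $\varphi-c$ with smooth kernels. Its quadratic part comes from $\partial_\theta\partial_{\theta'}\ln\big|\frac{e^{ik(\theta)}-e^{ik(\theta')}}{e^{i\theta}-e^{i\theta'}}\big|$. By the Feldman--H\'ajek theorem there is $C_k>0$ such that
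\[
U(k)F(\varphi)=C_k\,e^{\mc E(\varphi)-\mc E(\varphi\cdot k)}F(\varphi\cdot k)
\]
is unitary on $L^2(\m)$, and $U(k_1)U(k_2)=U(k_1\circ k_2)$. The operator $U(k)$ commutes with translations of $c$. It also acts unitarily on the space $L^2(\P)$ of functions that do not depend on $c$.

\begin{lemma}\label{lem:K}
Fix $n\ge1$. Let $k_a$ be the flow of $2\sin(n\theta)\partial_\theta$, and $U_a=U(k_a)$. For $F\in\mc C$, the map $a\mapsto U_aF$ is differentiable at $0$ in $L^2(\m)$, with derivative $K_nF$, where $K_n\coloneqq L_n^0-L_{-n}^0$.
\end{lemma}

\begin{proof}
The kernels above are smooth in $a$ and vanish at $a=0$, so differentiability follows from Fernique's theorem. Up to a real constant, the derivative is $e^{\mc E}\partial_{\dot\varphi}e^{-\mc E}$, where $\dot\varphi=v\varphi'+Qv'$ and $v=2\sin n\theta$. Put $D_0=2\partial_c$, $\varphi_{-m}=\varphi_m$ and $D_{\pm m}=\partial_m-m\varphi_m$ for $m\ge1$. The derivative then reads
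\[
QnD_n+\sum_{m\in\mathbb Z}(m-n)\varphi_{m-n}D_m+\text{constant}.
\]
Substituting $a_m=-\frac12(D_m+m\varphi_m)$ in $K_n$ gives the same expression. Both operators are skew-symmetric, so the constants agree.
\end{proof}

We extend $K_n$ to linear forms on $\mc C$ by $(K_nu,F)=-(u,K_nF)$.

\subsection{The semigroup and the primary states}
Under $\E_\varphi$, let $(\phi_t)_{t\ge0}$ be the GFF on the half-strip $[0,\infty)\times[0,\pi]$ with Dirichlet data $\varphi$ and Neumann conditions on the sides. Then $\phi_t=c+B_{2t}+Y_t$, where $B$ is a Brownian motion and $Y$ is an independent Ornstein--Uhlenbeck process with generator $-\mathbf N$, which is stationary under $\P$. We identify $(t,\theta)$ with $z=e^{-t+i\theta}$.

Let $\mc V_t$ be the potential of $[0,t]\times[0,\pi]$, with constants $\mu$ in the bulk, $\mu_R$ on $\{\theta=0\}$ and $\mu_L$ on $\{\theta=\pi\}$. Here we allow $\mu=0$. For $\beta=Q-2p<Q$, define
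\[
P_tF(\varphi)=e^{-Q^2t/4}\,\E_\varphi\big[F(\phi_t)e^{-\mc V_t(\phi)}\big],\qquad \Psi_\beta(\varphi)=e^{-pc}\,\E_\varphi\big[e^{-\mc V_\infty(\phi_t-2pt)}\big].
\]
The $P_t$ form a semigroup, and $|P_tF|\le P^0_t|F|$ with $P^0_t=e^{-tL_0^0}$. For real constants they are self-adjoint contractions. By Girsanov's theorem, $P_t\Psi_\beta=e^{-t\Delta_\beta}\Psi_\beta$. We have $|\Psi_\beta|\le e^{-pc}$. Since $\mc V_\infty$ is finite, $e^{pc}\Psi_\beta\to1$ as $c\to-\infty$.

\begin{lemma}\label{lem:Q}
Let $\mu>0$. The map $(b,p)\mapsto\Psi_{Q-2p}/2p$ extends continuously to $(0,1]\times[0,\lambda)$, with values in $\mc H_\lambda$. We denote its value at $p=0$ by $\Psi_Q$.
\end{lemma}

\begin{proof}
The maximum of $B_{2t}-2pt$ is exponential with parameter $2p$. Given that it equals $H$, the process has the law of the following process $Z$ \cite{Wil,RP}. Run $B_{2t}+2pt$ until the time $T$ at which it hits $H$. Then set $Z_{T+t}=H-|\mathsf B_{2t}+2pt\,\mathsf e|$, where $\mathsf B$ is a Brownian motion in $\R^3$ and $\mathsf e$ is a unit vector. Therefore
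\begin{equation}\label{eq:williams}
\frac{\Psi_{Q-2p}}{2p}=e^{-pc}\int_0^\infty e^{-2pH}\,\E_\varphi\big[e^{-\mc V_\infty(c+Z+Y)}\big]dH,
\end{equation}
and the right-hand side makes sense at $p=0$.

By H\"older's inequality, Lemma~\ref{lem:gmc} holds for the chaos of $Y$, with $\frac18$ in place of $\frac14$. The density of $\mathsf B_{2i}$ is $O(i^{-3/2})$. Hence the potential of $[T+i,T+i+1]\times[0,\pi]$ has a moment of order $\frac18$ which is $O(i^{-3/2})$, locally uniformly in $(b,p)$. It follows that $\mc V_\infty$ is continuous in probability in $(b,p)$.

The area of $[T,T+1]\times[0,\pi]$ is $e^{\gamma(c+H)}$ times a variable with bounded negative moments. So the expectation in \eqref{eq:williams} has $L^2(\P)$ norm at most $C\min(1,e^{-c-H})$. We conclude by dominated convergence.
\end{proof}

\subsection{Amplitudes}
Cut a surface along disjoint analytic arcs with endpoints on the boundary, parametrised by $[0,\pi]$, near which the metric is that of the flat strip. Consider one of the pieces, with traces $\varphi^j$ on its arcs. Let $\phi$ be the sum of the harmonic extension $\phi_{\rm h}$ of these traces and of the GFF with Dirichlet conditions on the arcs and Neumann conditions elsewhere. The \emph{amplitude} of the piece is
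\[
\mathsf Z\,\exp\Big(\sum_j\mc E(\varphi^j)-\frac1{4\pi}\int|d\phi_{\rm h}|^2\Big)\,\E\Big[\V(\phi)\,e^{-\frac Q{4\pi}\int R_g\phi\,{\rm dv}_g-\mc V}\Big].
\]
The exponent is a quadratic form with smooth kernel, and $\mathsf Z>0$ depends only on the Riemannian piece.

The gluing theorem \cite[Theorem 1.1]{GRW1} states that gluing two pieces along an arc amounts to integrating the product of their amplitudes against $\m$, up to a numerical constant. It is an identity between Gaussian measures: the Markov property gives it up to a constant, which a formula for determinants identifies. Insertions, curvature and potential enter only as factors that are multiplicative under cutting. So the theorem applies to all the parameters considered here, including $\gamma=2$.

\begin{lemma}\label{lem:ampl}
The following hold up to positive factors that depend neither on the cosmological constants nor on $\beta$.
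\begin{enumerate}
\item Suppose that a piece without insertions is conformally equivalent to $[0,T]\times[0,\pi]$, with its two arcs parametrised by $k_1^{-1}$ and $k_2$. Then its amplitude is the kernel of $U(k_1)P_TU(k_2)$.
\item The unit half-disk, with $V_\beta$ at $0$ and a radial metric equal to $|dz|^2$ near $0$, has amplitude $\Psi_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_g(\phi)=\frac1{4\pi}\int(|d\phi|^2+QR_g\phi)\,{\rm dv}_g$. By Girsanov's theorem, the curvature term replaces $\phi_{\rm h}$ by the minimiser of $S_g$ with the given traces. It also replaces the prefactor by a constant times $\exp(\sum_j\mc E(\varphi^j)-\min S_g)$. For the flat rectangle this is Mehler's formula, so the amplitude is a multiple of the kernel of $P_T$.

In case (1), write $g=e^{2\omega}g_0$ with $g_0$ the flat metric. All sides are geodesic for both metrics, so $S_g(\phi)=S_{g_0}(\phi+Q\omega)+\text{constant}$. The field $\phi+Q\omega$ has the same potential for $g_0$ as $\phi$ has for $g$. Its traces are $\varphi^1\cdot k_1$ and $\varphi^2\cdot k_2^{-1}$. The claim now follows from the definition of $U$.

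In case (2), take $g_0=|dz|^2$. The same computation produces the additional boundary term $Qc/2$. The insertion gives the factor $e^{\beta c/2}$ and the shift $-\beta\ln|z|$. Passing to the strip turns this shift into the drift $(\beta-Q)t$.
\end{proof}

\section{Descendant fields and Ward identities}

In this section $\mu\ge0$ and $\mu_L,\mu_R$ are regular.

\subsection{A semigroup of M\"obius maps}
Fix $n\ge1$. The vector fields $\ell_m=z^{m+1}\partial_z$, $m\in\{-n,0,n\}$, generate the real M\"obius maps of $\zeta=z^n$. The flow of $\ell_n-\ell_{-n}$ is $k_a$. With $d_t=\exp(-t\ell_0)$ we have ${\rm Ad}(d_t)\ell_m=e^{mt}\ell_m$.

Let $\mc S\subset{\rm PSL}_2(\R)$ be the open semigroup of maps sending the closed unit disk into its interior. Every $h\in\mc S$ can be written uniquely as $k_ad_Tk_{a'}$ with $T>0$, and $(a,T,a')$ are analytic coordinates. We set $\pi(h)=U_aP_TU_{a'}$.

To $h$ we attach a rectangle. Take the annulus between the unit circle and its image under $h$, and keep $n$ consecutive half-turns of its universal cover, starting from the segment $[h(1),1]$. Parametrise the two arcs by $e^{in\theta}$ and $h(e^{in\theta})$. This rectangle is equivalent to $[0,T]\times[0,\pi]$ with parametrisations $k_a^{-1}$ and $k_{a'}$. Composition in $\mc S$ corresponds to gluing. By Lemma~\ref{lem:ampl} and the gluing theorem,
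\begin{equation}\label{eq:proj}
\pi(h)\pi(h')=\varpi(h,h')\,\pi(hh'),
\end{equation}
where $\varpi>0$ does not depend on the cosmological constants.

\begin{proposition}\label{prop:ana}
For every $\lambda$, the map $\pi$ is real analytic on $\mc S$ with values in the bounded operators on $\mc H_\lambda$. There is $\eps>0$ such that $P_t-P_t^0$ and its $t$-derivative, at $t=1$, map $\mc H_\lambda$ to $\mc H_{\lambda-\eps}$ for all $\lambda$.
\end{proposition}

\begin{proof}
\emph{Step 1: real constants, on $L^2(\m)$.} By the spectral theorem, $P_t$ is holomorphic in $\Re t>0$ with norm at most $1$. By \eqref{eq:proj},
\[
G(\mathbf t)\coloneqq P_{t_1}U_1P_{t_2}U_{-1}P_{t_3}=\varpi(\mathbf t)\,\pi(h(\mathbf t)),\qquad h(\mathbf t)=d_{t_1}k_1d_{t_2}k_{-1}d_{t_3}.
\]
In the free theory this identity of positive kernels also holds on $L^2(\P)$. There $P^0_t$ is analytic in Hilbert--Schmidt norm and the $U_a$ are unitary. Thus $\varpi(\mathbf t)=\|G^0(\mathbf t)\|_{\rm HS}/\|P^0_{T(\mathbf t)}\|_{\rm HS}$ is analytic, where $T(\mathbf t)$ is the middle coordinate of $h(\mathbf t)$.

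Let $\ell'={\rm Ad}(k_{-1})\ell_0$. It has non-zero components along $\ell_n$ and $\ell_{-n}$. Up to a common translation and conjugation, the partial derivatives of $h(\mathbf t)$ are $-\ell'$, $-\ell_0$ and $-{\rm Ad}(d_{t_2})\ell'$. These are independent, so $\mathbf t\mapsto h(\mathbf t)$ is a local diffeomorphism and $\pi$ is analytic near $h(\mathbf t)$. Multiplying by fixed unitaries, $\pi$ is analytic near every point with $T=T(\mathbf t)$.

Now $T(\mathbf t)\to0$ as $\mathbf t\to0$. So $U_aP_{T_0}$ and $P_{T_0}U_{a'}$ are analytic in $a$ and $a'$ for arbitrarily small $T_0$. Writing $\pi(h)=(U_aP_{T_0})P_{T-2T_0}(P_{T_0}U_{a'})$ proves analyticity on $\mc S$. The complex neighbourhoods and the bounds obtained in this way do not depend on the cosmological constants.

\emph{Step 2: complex constants.} For real $h$, the operator $\pi(h)$ is a contraction, holomorphic in $\mu_L,\mu_R$ in the right half-plane. We use the cross theorem \cite{JP}. It says that if $D,D'$ are domains containing open real boxes $O,O'$, then a bounded separately holomorphic function on $(D\times O')\cup(O\times D')$ extends holomorphically, with the same bound, to a neighbourhood of $O\times D'$. Apply it to the matrix coefficients of $\pi$, keeping a vanishing constant fixed. This gives analyticity on $L^2(\m)$ for all regular constants.

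\emph{Step 3: weights.} Let $\Pi_j$ be multiplication by the indicator of $\{j\le c<j+1\}$. We have $e^{\lambda c}U_a=U_ae^{\lambda c+\lambda\xi}$, where $\xi$ is a Gaussian variable under $\P$. By hypercontractivity, $e^{\lambda\xi}e^{-t\mathbf N}$ is bounded on $L^2(\P)$. Hence $e^{\lambda c}\pi(h)e^{-\lambda c}$ is bounded on $L^2(\m)$ for all real $\lambda$ in the free theory, and therefore in general by domination. So, locally uniformly in $h\in\mc S$,
\begin{equation}\label{eq:offdiag}
\|\Pi_j\pi(h)\Pi_l\|\le C_\lambda e^{-\lambda|j-l|}\qquad\text{for all }\lambda>0 .
\end{equation}
By the two-constants theorem, a holomorphic function on a polydisk that is bounded by $1$, and by $x$ on the real points, is bounded by $x^\vartheta$ on the half-size polydisk. Here $\vartheta>0$ depends only on the dimension. So \eqref{eq:offdiag} persists for complex $h$, which proves the first claim.

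\emph{Step 4: comparison.} Let $t$ be near $1$, $F=\Pi_lF$ and $F'=\Pi_jF'$ with $j\le0$. Then
\[
|(F',(P_t-P_t^0)F)|\le\int_j^{j+1}\E\big[|F'(\phi_0)F(\phi_t)|\min(2,|\mc V_t|)\big]dc .
\]
Choose $q>1$ with $2/q\ge1+e^{-t}$. By hypercontractivity, $F'(\phi_0)F(\phi_t)$ has $L^q$ norm at most $C\|F'\|_2\|F\|_2$. By Lemma~\ref{lem:gmc}, the remaining factor has norm $O(e^{\eps j})$ in the dual space, for some $\eps>0$. Taking the geometric mean with \eqref{eq:offdiag} and decreasing $\eps$, we get for all $j,l$
\[
\|\Pi_j(P_t-P^0_t)\Pi_l\|\le C_\lambda e^{\eps\min(j,0)-\lambda|j-l|}.
\]
The two-constants theorem extends this to complex $t$ near $1$, with a smaller $\eps$. Cauchy's formula then bounds the derivative.
\end{proof}

\subsection{The Virasoro action on eigenstates}
For $\Delta\in\R$, let $E_\Delta$ be the space of $u\in\bigcup_\lambda\mc H_\lambda$ such that $P_tu=e^{-t\Delta}u$ for all $t>0$. Let $E=\bigoplus_\Delta E_\Delta$, and let $L_0$ act as $\Delta$ on $E_\Delta$.

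\begin{proposition}\label{prop:L}
There are operators $L_{\pm n}:E_\Delta\cap\mc H_\lambda\to E_{\Delta\mp n}\cap\mc H_\lambda$, $n\ge1$, such that $K_n=L_n-L_{-n}$ on $E$. They satisfy $[L_n,L_m]=(n-m)L_{n+m}$ whenever $n+m\ne0$. Moreover, for $u\in E$,
\begin{equation}\label{eq:dpi}
\partial_\tau\,\pi\big(\exp(\tau\ell_{-n})d_1\big)u\big|_{\tau=0}=L_{-n}P_1u .
\end{equation}
\end{proposition}

\begin{proof}
Let $u\in E_\Delta\cap\mc H_\lambda$. By Lemma~\ref{lem:K}, the derivative of $U_aP_T$ at $a=0$ is $K_nP_T$. So $K_nu\in\mc H_\lambda$. Differentiating $P_TU_aP_1u$ in two ways shows that the derivative of $P_TU_a$ sends $u$ to $P_TK_nu$.

For $0<t<T$, the vector ${\rm Ad}(d_t)(\ell_n-\ell_{-n})$ is a linear combination of its values at $t=0$ and $t=T$, with the coefficients displayed below. We differentiate the identity $P_tU_aP_{T-t}=\varpi(a)\,\pi(d_tk_ad_{T-t})$ at $a=0$. The factor $\varpi$ is differentiable, being a ratio of matrix coefficients. We obtain
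\[
P_tK_nP_{T-t}=\frac{\sinh n(T-t)}{\sinh nT}K_nP_T+\frac{\sinh nt}{\sinh nT}P_TK_n+\varpi'(0)P_T .
\]
In the free theory, pair this with two functions of $c$ alone. The terms containing $K_n$ vanish, because $K_n$ changes the level. Hence $\varpi'(0)=0$.

Applying the identity to $u$ gives $e^{t\Delta}P_tK_nu=e^{nt}u_++e^{-nt}u_-$ for all $t>0$, with $u_\pm\in\mc H_\lambda$ and $u_++u_-=K_nu$. By the semigroup property, $u_\pm\in E_{\Delta\mp n}$. We set $L_nu=u_+$ and $L_{-n}u=-u_-$.

For distinct $n,m\ge1$, the free field relations give $[K_n,K_m]=(n-m)K_{n+m}-(n+m)K_{n-m}$, where $K_{-j}=-K_j$. Separating the four shifts $\pm n\pm m$ of the eigenvalue yields the commutators.

Finally, write $\ell_{-n}$ as a linear combination of $\ell_n-\ell_{-n}$ and ${\rm Ad}(d_1)(\ell_n-\ell_{-n})$. The left-hand side of \eqref{eq:dpi} is the same combination of $K_nP_1u$ and $P_1K_nu$. Since $P_1L_m=e^mL_mP_1$, this equals $L_{-n}P_1u$.
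\end{proof}

The \emph{order} of $u$ is $p(u)=\inf\{\lambda\ge0:u\in\mc H_\lambda\}$.

\begin{lemma}\label{lem:lead}
Let $u\in E_\Delta$.
\begin{enumerate}
\item If $u\ne0$, then $\Delta\ge\frac{Q^2}4-p(u)^2$.
\item Let $p>0$ with $p\ge p(u)$. There is a unique $\sigma_p(u)\in\mc F_{Q-2p}$ such that $u-\sigma_p(u)$ has order less than $p$. It satisfies $L_0^0\sigma_p(u)=\Delta\sigma_p(u)$, and $\sigma_p(L_nu)=L_n^0\sigma_p(u)$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), domination and Young's inequality show that $P_t$ has norm at most $2e^{(\lambda^2-Q^2/4)t}$ on $\mc H_\lambda$.

For (2), let $v=e^\Delta P_1^0u$. By Proposition~\ref{prop:ana}, both $u-v$ and
\[
f\coloneqq(L_0^0-\Delta)v=\partial_t\big(e^{t\Delta}(P_t-P_t^0)u\big)\big|_{t=1}
\]
lie in $\mc H_\lambda$ for some $\lambda\in(0,p)$. The components of level $N$ satisfy
\[
-v_N''+p_N^2v_N=f_N,\qquad p_N^2=\tfrac{Q^2}4-\Delta+N .
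\]
Increasing $\lambda$, we may assume that no $p_N^2$ lies in $[\lambda^2,p^2)$.

For the finitely many $N$ with $p_N^2<\lambda^2$, solving the equation from $c=0$ towards $-\infty$ shows that $v_N\in\mc H_\lambda$. For the other $N$, convolution with $e^{-p_N|c|}/2p_N$ is bounded on $\mc H_\lambda$, uniformly in $N$, and provides a particular solution. Its difference with $v_N$ is a combination of $e^{\pm p_Nc}$ of order at most $p$. This difference vanishes unless $p_N=p$, in which case it lies in $\mc F_{Q-2p}$. This defines $\sigma_p(u)$.

For $F\in\mc C$ we have $(\sigma_p(u),F)=\lim_{x\to\infty}e^{-px}(u,F(\cdot+x))$. As $K_n$ commutes with translations of $c$, it follows that $\sigma_p(L_nu)-\sigma_p(L_{-n}u)=(L_n^0-L_{-n}^0)\sigma_p(u)$. It remains to separate the levels.
\end{proof}

\begin{theorem}[Uniqueness of primary states]\label{thm:unique}
Let $\beta<Q$. The vectors of $E_{\Delta_\beta}$ that are killed by all $L_n$, $n\ge1$, are exactly the multiples of $\Psi_\beta$. Moreover, $\Psi_\beta$ generates a highest weight Virasoro module of central charge $c_L$.
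\end{theorem}

\begin{proof}
Write $\beta=Q-2p$. Then $\Psi_\beta$ has order $p$ and $\sigma_p(\Psi_\beta)=\mathbf1_\beta$. The vector $L_n\Psi_\beta$ has order at most $p$ and eigenvalue $\frac{Q^2}4-p^2-n$. It vanishes by Lemma~\ref{lem:lead}(1).

Conversely, let $u\neq0$ in $E_{\Delta_\beta}$ be killed by all $L_n$, $n\ge1$. Its order $p'$ is at least $p$, and $\sigma_{p'}(u)$ is a non-zero singular vector of $\mc F_{Q-2p'}$. By (R1) it has level $0$. Hence $p'=p$ and $\sigma_p(u)=\kappa\mathbf1_\beta$ for some $\kappa$. Then $u-\kappa\Psi_\beta$ has order less than $p$, so it vanishes by Lemma~\ref{lem:lead}(1).

Let $C_n=[L_n,L_{-n}]-2nL_0$. By the Jacobi identity, $C_n$ commutes with $L_m$ for $|m|>n$. These operators generate all $L_j$ with $j\ne0$, so $C_n$ commutes with every $L_j$. By uniqueness, $C_n\Psi_\beta$ is a multiple of $\Psi_\beta$. Applying $\sigma_p$ shows that the factor is $\frac{c_L}{12}(n^3-n)$.
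\end{proof}

\subsection{From states to correlation functions}
We now return to the assumptions of Theorem~\ref{thm:ward}. Write $\beta=Q-2p$, and note that $\s+p$ does not depend on $\beta$.

\begin{proposition}\label{prop:transfer}
The conclusions of Theorem~\ref{thm:ward} hold. Moreover, there is a function $\A$, independent of $\beta$ and lying in $\mc H_{-\lambda}$ for all $0\le\lambda<\s+p$, such that
\begin{equation}\label{eq:transfer}
\ps{L_{-n_1}\cdots L_{-n_m}V_\beta(0)\V}_g=(\A,L_{-n_1}\cdots L_{-n_m}\Psi_\beta).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the exterior.} Let $\beta<Q$. Make a Weyl transformation, trivial near the insertions, so that the metric is $|dz|^2/|z|^2$ near $|z|=1$, and cut along this arc. The gluing theorem and Lemma~\ref{lem:ampl}(2) give $\ps{V_\beta(0)\V}_g=(\A,\Psi_\beta)$, where $\A$ is a multiple of the exterior amplitude.

To bound $|\A|$ we may replace $\mu_\partial$ by its real part. Then $\|e^{-\lambda c}\A\|_2^2$ is, up to a constant, a correlation function on the surface obtained by gluing the exterior to its mirror image, with the extra factor $e^{-2\lambda c}$. Here $c$ is the mean of the field on the arc. The exponent of the zero mode is $2(\s+p-\lambda)$, so the norm is finite if $\lambda<\s+p$.

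\emph{Step 2: the deformed surface.} Now apply to $g_\tau$ a radial Weyl transformation with $\omega=-\ln|z|$ near $\{e^{-m}\le|z|\le1\}$, and cut along the arcs $|z|=e^{-j}$. Put $\hat\tau_j=e^{n_j(j-1)}\tau_j$. In the coordinate $e^{j-1}z$, the map $f_j$ is the identity near the inner arc of $R_j$, and is $\exp(-\hat\tau_j\ell_{-n_j})$ near the outer arc. So $R_j$ is the rectangle attached to $h_j=\exp(\hat\tau_j\ell_{-n_j})d_1$. Therefore
\begin{equation}\label{eq:cut}
\ps{V_\beta(0)\V}_{g_\tau}=e^{m\Delta_\beta}\prod_{j=1}^m\mathsf z_{n_j}(\hat\tau_j)\ \big(\A,\pi(h_1)\cdots\pi(h_m)\Psi_\beta\big).
\end{equation}
The factor $\mathsf z_{n_j}>0$, normalised by $\mathsf z_{n_j}(0)=1$, collects the constant of Lemma~\ref{lem:ampl}(1) and the integral over $R_j$ in \eqref{eq:weyl}. Rescaling $R_j$ changes $\omega$ by a constant, and $\int_{R_j}R_{g_\tau}\,{\rm dv}_{g_\tau}=0$ by Gauss--Bonnet. So the function $\mathsf z_n$ depends only on $n$ and $\eta$. The overall constant in \eqref{eq:cut} is fixed by taking $\tau=0$. By Lemma~\ref{lem:Q}, the limit defining $V_Q$ exists and \eqref{eq:cut} also holds for $\beta=Q$.

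\emph{Step 3: the half-plane.} After a dilation, the other insertions lie outside the unit half-disk. Each $f_j$ is a diffeomorphism of $\overline\H\cup\{\infty\}$, tangent to the identity at $\infty$. Push the metric forward by $f_1$ and use \eqref{eq:weyl}. This removes the first deformation and moves the other insertions. The conformal factor vanishes on $\{|z|\le e^{-1}\}$, so the anomaly depends only on $\tau_1$. It is smooth, and it is $O(\tau_1^2)$: the curvature of $g$ is radial and supported outside the unit disk, where the first variation of the conformal factor is a radial function times $\cos n_1\theta$. Repeating with $f_2,\dots,f_m$ and setting $f=f_m\circ\dots\circ f_1$, we get
\begin{equation}\label{eq:move}
\ps{V_\beta(0)\V}_{g_\tau}=\prod_je^{\mathsf a_j(\tau_j)}\prod_\xi|f'(\xi)|^{\Delta_\xi}\ \ps{V_\beta(0)\V^f}_g ,
\end{equation}
where $\V^f$ has its insertions at the points $f(\xi)$, and $\mathsf a_j(\tau_j)=O(\tau_j^2)$.

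Compare \eqref{eq:cut} and \eqref{eq:move} for a positive boundary three-point function, with only $\tau_j$ non-zero. The dependence of this function on the points is explicit, by M\"obius covariance. With Proposition~\ref{prop:ana}, this shows that $\mathsf z_{n_j}(\hat\tau_j)e^{-\mathsf a_j(\tau_j)}$ is analytic. In particular $\mathsf z_n$ is smooth. Differentiating, with $n_j=n$, and using \eqref{eq:dpi} together with $P_{j-1}L_{-n}=e^{-n(j-1)}L_{-n}P_{j-1}$, we find
\[
\Lc_{-n}\ps{V_\beta(0)\V}_g=e^{n(j-1)}\mathsf z_n'(0)\ps{V_\beta(0)\V}_g+(\A,L_{-n}\Psi_\beta).
\]
This holds for every $j$, so $\mathsf z_n'(0)=0$.

\emph{Step 4: conclusion.} On any surface, \eqref{eq:cut} is now smooth in $\tau$. Differentiating it as above gives \eqref{eq:transfer}. The extension to $\mc U$ follows from Proposition~\ref{prop:L}.

On $\H$, take $n_j=j$ and let $m$ be the number of points $\xi$. The Jacobian matrix of $\tau\mapsto(f(\xi))_\xi$ at $0$ is the Vandermonde matrix $(-\xi^{1-j})$, so $\tau$ is an analytic chart for the insertion points. Comparing \eqref{eq:cut} with \eqref{eq:move} gives real analyticity. Differentiating \eqref{eq:move}, for arbitrary $n_j$, gives $\Lc_{-n_1}\cdots\Lc_{-n_m}$.
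\end{proof}

\section{The higher equations of motion}

\subsection{The equation for states}
In a highest weight module, $L_{-n}w=L_nw-K_nw$, and $L_nw$ has lower level than $w$. By induction on the level, there is a non-commutative polynomial $\mathsf S_{r,s}$, with coefficients continuous in $b$, such that
\[
S_{r,s}\Psi_{\beta_{r,s}}=\mathsf S_{r,s}(K_1,K_2,\dots)\Psi_{\beta_{r,s}}
\]
for regular constants. The right-hand side is a linear form on $\mc C$, and it is defined for all $\mu\ge0$ and $\Re\mu_L,\Re\mu_R\ge0$. Put $d=\min(r,s/b^2)=(\beta^*_{r,s}-\beta_{r,s})/2b$.

\begin{lemma}\label{lem:kappa}
Let $\delta_{r,s}\ne0$. There is a function $\hat\kappa_{r,s}(\mu,\mu_L,\mu_R)$, continuous on $\{\mu\ge0,\ \Re\mu_{L,R}\ge0\}$ and holomorphic in each boundary constant in the open half-plane, such that
\begin{equation}\label{eq:state}
\mathsf S_{r,s}(K)\Psi_{\beta_{r,s}}=\hat\kappa_{r,s}\Psi_{\beta^*_{r,s}} .
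\end{equation}
For $x>0$ it satisfies
\[
\hat\kappa_{r,s}(x^2\mu,x\mu_L,x\mu_R)=x^d\,\hat\kappa_{r,s}(\mu,\mu_L,\mu_R),\qquad \hat\kappa_{r,s}(\mu,\mu_R,\mu_L)=(-1)^{rs}\hat\kappa_{r,s}(\mu,\mu_L,\mu_R).
\]
Theorem~\ref{thm:hem} holds with $\hat\kappa_{r,s}$ in place of $\kappa_{r,s}$.
\end{lemma}

\begin{proof}
For regular constants, $S_{r,s}\Psi_{\beta_{r,s}}$ is killed by all $L_n$, $n\ge1$, and has eigenvalue $\Delta_{\beta^*_{r,s}}$. So Theorem~\ref{thm:unique} gives \eqref{eq:state}.

By dominated convergence, the pairings of the states with $F\in\mc C$ are continuous in the constants and holomorphic in $\mu_L,\mu_R$. Near any value of the constants we can choose $F$ with $(\Psi_{\beta^*_{r,s}},F)\ne0$. Dividing by this pairing defines $\hat\kappa_{r,s}$ with the stated regularity, and \eqref{eq:state} extends by density. Homogeneity follows by translating $c$. The symmetry follows from the reflection $\theta\mapsto\pi-\theta$, which sends $L_n$ to $(-1)^nL_n$.

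Pairing \eqref{eq:state} with $\A$ gives \eqref{eq:hem} for regular constants. On $\H$, correlation functions are locally bounded in the insertion points and continuous in $\mu_\partial$. So the weak form passes to the limit.
\end{proof}

\subsection{Normalisation of the constant}

\begin{lemma}\label{lem:RZ}
Let $b<1$, $\delta_{r,s}\ne0$ and $\mu_R>0$. With $\Lambda_R=2\pi b^{1-b^2}\mu_R/N_b$,
\[
\hat\kappa_{r,s}(0,0,\mu_R)=\frac{\Gamma_b(|\delta_{r,s}|)}{\Gamma_b(rb+\frac sb)}\,\Lambda_R^{\,d}.
\]
\end{lemma}

\begin{proof}
On $\H$, insert the weights $\beta,0,\alpha$ at the boundary points $0,y,\infty$, with $y>0$. Keep only the potential $\mu_R\mc L((0,y))$. There is no potential near $\infty$, so $\alpha$ may be arbitrarily large. The proof of Proposition~\ref{prop:transfer} applies, with negative moments of $\mc L$ in place of those of $\mc A$.

The correlation function is $y^{\Delta_\alpha-\Delta_\beta}\mc G(\beta)$. By \eqref{eq:H}, with $\s=\frac{\alpha+\beta}2-Q$,
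\[
\mc G(\beta)=\frac1b\,\Gamma\Big(\frac\s b\Big)\,\E\Big[\Big(\mu_R\int_0^1x^{-b\beta}\mc L(dx)\Big)^{-\s/b}\Big].
\]
This moment is computed in \cite[Theorem 1.1]{RZ}. After one use of \eqref{eq:shift}, that formula reads
\[
\mc G(\beta)=C\,\Lambda_R^{-\s/b}\,\frac{\prod_{\pm,\pm}\Gamma_b\big(\frac12(\alpha\pm Q\pm(Q-\beta))\big)}{\Gamma_b(Q-\beta)\,\Gamma_b(\alpha)},
\]
where $C$ depends only on $b$. Equation \eqref{eq:shift} also gives
\[
\frac{\Gamma_b(x)\,\Gamma_b(x+rb+\frac sb)}{\Gamma_b(x+rb)\,\Gamma_b(x+\frac sb)}=\prod_{j=0}^{r-1}\prod_{k=0}^{s-1}\frac1{x+jb+\frac kb}.
\]
Hence, as $\alpha\to\infty$,
\[
\frac{\mc G(\beta_{r,s})}{\mc G(\beta^*_{r,s})}\sim\frac{\Gamma_b(|\delta_{r,s}|)}{\Gamma_b(rb+\frac sb)}\,\Lambda_R^{\,d}\,\Big(\frac\alpha2\Big)^{-2rs}.
\]
Here $\Lc_{-n}=-y^{1-n}\partial_y$. So $S_{r,s}$ multiplies the correlation function by $y^{-rs}$ times a polynomial in $\Delta_\alpha$, whose leading term is $(-\Delta_\alpha)^{rs}\sim(\alpha/2)^{2rs}$. Let $\alpha\to\infty$ in the equation of Lemma~\ref{lem:kappa}.
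\end{proof}

\subsection{Fusion with a level two field}
In this subsection and the next, $\mu>0$ is fixed and $b<1$ is transcendental. We regard $\hat\kappa_{r,s}$ as a function of $(u,v)=(\cos\theta_L,\cos\theta_R)$, where $\Re u,\Re v\ge0$.

We use the following theorem of Ang \cite{Ang}. Let $\chi\in\{b,1/b\}$, and insert $V_{-\chi}$ at a boundary point $x$ of $\H$, within the Seiberg bounds and with $\Re\mu_\partial\ge0$. If the angles on the two sides of $x$ differ by $\pm\pi b\chi$, then the correlation function is annihilated by
\begin{equation}\label{eq:bpz}
\frac1{\chi^2}\partial_x^2+\sum_\xi\Big(\frac{\partial_\xi}{x-\xi}+\frac{\Delta_\xi}{(x-\xi)^2}\Big),
\end{equation}
where $\xi$ runs over the other insertions.

Let $(r',s')$ be $(r+1,s)$ if $\chi=b$, and $(r,s+1)$ if $\chi=1/b$. Thus $\beta_{r',s'}=\beta_{r,s}-\chi$.

\begin{proposition}\label{prop:fusion}
There is a number $\varrho\ne0$, depending only on $r,s,\chi,b$, with the following properties. Let $\theta',\theta$ lie in the strip $|\Re\theta|\le\frac\pi2$, with $\theta-\theta'=\pm\pi b\chi$.
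\begin{enumerate}
\item If $\hat\kappa_{r,s}(u,\cos\theta')=0$, then $\hat\kappa_{r',s'}(u,\cos\theta)=0$.
\item If $\chi=1/b$ and $\delta_{r,s}>0$, or if $\chi=b$ and $\delta_{r,s}<0$, then
\[
\hat\kappa_{r,s}(u,\cos\theta')=\varrho\,\hat\kappa_{r',s'}(u,\cos\theta).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: algebra.} For a weight $\beta$, put $a=\chi\beta/2$ and $a'=\chi(Q-\beta/2)$. Define $w_n\in\mc U$, of level $n$, by $w_0=1$ and
\begin{equation}\label{eq:rec}
n(n+a-a')\,w_n=-\chi^2\sum_{j=1}^nL_{-j}w_{n-j}.
\end{equation}
This is possible at $\beta=\beta_{r,s}$, where $a'-a=\chi(rb+s/b)$ is irrational. The Virasoro algebra acts on series in $x$ with coefficients in $\mc M_{\beta-\chi}$ by
\[
\tilde L_n=L_n-x^{n+1}\partial_x-(n+1)\Delta_{-\chi}x^n .
\]
Let $w=\sum_nx^{a+n}w_nv_{\beta-\chi}$. The free field vertex operator $\mc Y(x)$ of charge $-\chi$ satisfies $\tilde L_n\mc Y(x)=\mc Y(x)L^0_n$ and
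\[
\mc Y(x)\mathbf1_\beta=x^a\exp\Big(-\chi\sum_{n\ge1}\frac{a_{-n}x^n}n\Big)\mathbf1_{\beta-\chi}.
\]
Using $Q-\chi=1/\chi$, one checks that the coefficients of this series obey \eqref{eq:rec}. So it is the image of $w$ in $\mc F_{\beta-\chi}$. By (R1), $w$ is therefore a highest weight vector of weight $\Delta_\beta$ for the $\tilde L_n$ when $\beta$ is generic. By continuity this remains true at $\beta=\beta_{r,s}$, which we now assume.

Write $S_{r,s}(\tilde L)w=\sum_nx^{a+n-rs}u_nv_{\beta-\chi}$, with $u_n\in\mc U$ of level $n$. This series is killed by all $\tilde L_n$, $n\ge1$, so its first non-zero coefficient is a singular vector. Its image in the Fock module is $\mc Y(x)S_{r,s}\mathbf1_\beta$, which vanishes by (R1). Hence $u_0=0$. By (R3),
\[
u_{r's'}=\varrho\,S_{r',s'}
\]
for some scalar $\varrho$. By (R2) and \eqref{eq:rec}, $\varrho$ is a rational function of $b$ with rational coefficients. The functions for $\chi=b$ and $\chi=1/b$ are exchanged by $(r,s,b)\mapsto(s,r,1/b)$.

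\emph{Step 2: expansion.} Let $F(x,\mathbf y)=\ps{V_{-\chi}(x)V_\beta(0)\V}_\H$ for small $x>0$. Here $\V$ consists of boundary insertions at points $\mathbf y$, enough for the Seiberg bounds to hold. The nearest ones, $y_-<0<y_+$, have weight zero. The boundary constant has parameter $u$ on $(y_-,0)$, $\cos\theta'$ on $(0,x)$ and $\cos\theta$ on $(x,y_+)$, and vanishes elsewhere.

By \eqref{eq:H}, $x^{-a}F$ converges locally boundedly to $f_0=\ps{V_{\beta-\chi}(0)\V}_\H$ as $x\to0$. In $f_0$ the two constants at $0$ have parameters $(u,\cos\theta)$. By translation invariance, \eqref{eq:bpz} becomes
\[
(x\partial_x-a)(x\partial_x-a')F=-\chi^2\sum_{n\ge1}x^n\Lc_{-n}F,
\]
where the $\Lc_{-n}$ act on $\mathbf y$ only.

Integrate against test functions of $\mathbf y$. If all the resulting functions of $x$ have an expansion up to $O(x^{a+N})$, then the right-hand side has one up to $O(x^{a+N+1})$. Solving the Euler equation improves the expansion of $F$ by one order, and no logarithm appears since $a'-a\notin\mathbb Z$. By induction,
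\[
F\sim\sum_{n\ge0}x^{a+n}\,w_n(\Lc)f_0+\sum_{n\ge0}x^{a'+n}f_n'
\]
for some distributions $f'_n$. This gives an expansion of $F(\eps x,\mathbf y)$ as $\eps\to0$ in the sense of distributions in $(x,\mathbf y)$, which may be differentiated term by term.

\emph{Step 3: comparison.} Let $F^*$ be $F$ with $\beta^*_{r,s}$ in place of $\beta_{r,s}$. Lemma~\ref{lem:kappa} at the point $0$ gives
\[
S_{r,s}(\tilde L)F=\hat\kappa_{r,s}(u,\cos\theta')F^*,
\]
where $L_{-n}$ acts as $\Lc_{-n}$. By Step 1 and Lemma~\ref{lem:kappa} for $(r',s')$, the coefficient of $x^{a+r's'-rs}$ on the left is
\[
\varrho\,S_{r',s'}(\Lc)f_0=\varrho\,\hat\kappa_{r',s'}(u,\cos\theta)\,f^*,\qquad f^*=\ps{V_{\beta^*_{r',s'}}(0)\V}_\H .
\]
The function $f^*$ is continuous in $\mathbf y$. It is not identically zero, since it has a positive limit as $y_\pm\to0$. This proves (1), provided that $\varrho\ne0$.

In the two cases of (2), we have $\chi\beta^*_{r,s}/2=a+r's'-rs$ and $\beta^*_{r,s}-\chi=\beta^*_{r',s'}$. By \eqref{eq:H}, $F^*=x^{a+r's'-rs}(f^*+o(1))$. This proves the identity in (2).

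\emph{Step 4: $\varrho\ne0$.} Take $\chi=1/b$, with $b$ so small that $\delta_{r,s}>0$. If $\varrho$ were zero, then by (2) $\hat\kappa_{r,s}(u,\cdot)$ would vanish on the imaginary axis, and hence identically. This contradicts Lemma~\ref{lem:RZ}, by homogeneity and continuity. So the rational function $\varrho$ is non-zero for $\chi=1/b$, and by symmetry also for $\chi=b$. It cannot vanish at a transcendental number.
\end{proof}

\subsection{Evaluation of the constant}

\begin{proposition}\label{prop:eval}
For transcendental $b<1$ and $\mu>0$, we have $\hat\kappa_{r,s}=\kappa_{r,s}$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:kappa} and~\ref{lem:RZ}, for fixed $u$,
\begin{equation}\label{eq:growth}
\hat\kappa_{r,s}(u,v)=O\big((1+|v|)^d\big),\qquad \hat\kappa_{r,s}(u,v)\sim\frac{\Gamma_b(|\delta_{r,s}|)}{\Gamma_b(rb+\frac sb)}(2\Lambda v)^d\quad\text{as }v\to+\infty .
\end{equation}
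Also $\hat\kappa_{1,1}(u,u)=0$. Indeed $\beta_{1,1}=0$, and when $\mu_L=\mu_R$ the correlation function does not depend on the position of $V_0$.

\emph{The case $\delta_{r,s}>0$.} By Proposition~\ref{prop:fusion}(2), $\hat\kappa_{r,s}(u,v)=\varrho\,\hat\kappa_{r,s+1}(u,-v)$ for $v\in i\R$. The right-hand side is holomorphic in the left half-plane. So $\hat\kappa_{r,s}(u,\cdot)$ is entire, and by \eqref{eq:growth} it is a polynomial of degree $r$. By symmetry it is also polynomial in $u$. Let $\Theta_{r,s}(u,v)$ be this polynomial, normalised to be monic in $v$. Then
\begin{equation}\label{eq:flip}
\Theta_{r,s}(v,u)=\pm\Theta_{r,s}(u,v),\qquad \Theta_{r,s+1}(u,v)=(-1)^r\Theta_{r,s}(u,-v)=\pm\Theta_{r,s}(-u,v).
\end{equation}
We prove by induction on $r$ that
\[
\Theta_{r,s}(\cos\theta,v)=\prod_{n\in I_r}\big(v+(-1)^s\cos(\theta+\pi b^2n)\big).
\]
By \eqref{eq:flip}, it suffices to do this for one admissible $s$. For $r=1$ it follows from $\Theta_{1,1}(u,u)=0$.

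Assume the formula for $r$, and take $s$ large. Choose real $\theta'$ and $\theta=\theta'\pm\pi b^2$ in $(-\frac\pi2,\frac\pi2)$. For $n\in I_r$, the number $u=(-1)^{s-1}\cos(\theta'+\pi b^2n)$ is a root of $\Theta_{r,s}(\cdot,\cos\theta')$. If $u\ge0$, Proposition~\ref{prop:fusion}(1) gives $\Theta_{r+1,s}(u,\cos\theta)=0$. If $u<0$, apply the proposition to $-u$ and $s+1$; by \eqref{eq:flip} the conclusion is the same. By analytic continuation in $\theta$,
\[
\Theta_{r+1,s}\big((-1)^{s-1}\cos(\theta+\pi b^2n),\cos\theta\big)=0\qquad\text{for all }\theta\in\C,\ n\in I_{r+1}.
\]
By symmetry this provides $r+1$ roots of $\Theta_{r+1,s}(\cos\theta,\cdot)$. They are distinct for generic $\theta$, since $b^2\notin\mathbb Q$. This completes the induction, and \eqref{eq:growth} gives the prefactor in \eqref{eq:kappa}.

\emph{The case $\delta_{r,s}<0$.} Fix $s$ and $u$, and let $T_r(\theta)=\hat\kappa_{r,s}(u,\cos\theta)$ for $r>s/b^2$. By Proposition~\ref{prop:fusion}(2),
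\[
T_r(\theta)=\varrho\,T_{r+1}(\theta\pm\pi b^2)
\]
whenever both arguments lie in the strip $|\Re\theta|<\frac\pi2$. Since $b<1$, this happens on a non-empty open set. The relation widens the common strip of holomorphy of all the $T_r$ by $\pi b^2$ on each side, as often as we like.

So $T_r$ is entire, even and $2\pi b^2$-periodic, and by \eqref{eq:growth} it is $O(e^{s|\Im\theta|/b^2})$. It is therefore a polynomial of degree $s$ in $\tilde v=\cos(\theta_R/b^2)$. By symmetry it is also polynomial in $\tilde u=\cos(\theta_L/b^2)$. Its monic version $\tilde\Theta_{r,s}(\tilde u,\tilde v)$ satisfies \eqref{eq:flip} with the roles of $r$ and $s$ exchanged. We prove by induction on $s$ that
\[
\tilde\Theta_{r,s}\Big(\cos\frac\theta{b^2},\tilde v\Big)=\prod_{n\in I_s}\Big(\tilde v+(-1)^r\cos\frac{\theta+\pi n}{b^2}\Big).
\]

For $s=1$, take $\theta$ and $\theta+\pi b^2$ in $(-\frac\pi2,\frac\pi2)$. Start from $\hat\kappa_{1,1}(\cos\theta,\cos\theta)=0$, and apply Proposition~\ref{prop:fusion}(1) with $\chi=b$ and alternating signs. This gives $\hat\kappa_{r,1}(\cos\theta,\cos\theta)=0$ for all odd $r$. Hence $\tilde\Theta_{r,1}=\tilde v-\tilde u$ for large odd $r$, as required.

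Assume the formula for $s$, and take $r$ large. Choose $\theta'\in\pm\frac\pi2+i\R$ and $\theta=\theta'\mp\pi$. For $n\in I_s$, the number $\tilde u=(-1)^{r-1}\cos\frac{\theta'+\pi n}{b^2}$ is a root of $\tilde\Theta_{r,s}(\cdot,\cos\frac{\theta'}{b^2})$. One of $\pm\tilde u$ has non-negative real part, and so equals $\cos(\theta_L/b^2)$ with $|\Re\theta_L|\le\frac\pi2$. Apply Proposition~\ref{prop:fusion}(1) with $\chi=1/b$, at $r$ or at $r+1$ accordingly. We obtain $\tilde\Theta_{r,s+1}(\tilde u,\cos\frac\theta{b^2})=0$. As before, this yields $s+1$ distinct roots and completes the induction.

Finally, $(2v)^{s/b^2}\sim(2\tilde v)^s$ as $v\to+\infty$, so \eqref{eq:growth} gives the prefactor in \eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hem}]
For transcendental $b<1$ we have shown that
\[
\mathsf S_{r,s}(K)\Psi_{\beta_{r,s}}=|\delta_{r,s}|\,\kappa_{r,s}\ \frac{\Psi_{\beta^*_{r,s}}}{Q-\beta^*_{r,s}} .
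\]
Let $b$ increase to any $b_0\in(0,1]$. Both states converge by Lemma~\ref{lem:Q}, and $\mathsf S_{r,s}(K)$ acts on $\mc C$ with coefficients continuous in $b$. The quantities $\Lambda,\theta_L,\theta_R$ converge too. If $\delta_{r,s}$ vanishes at $b_0$, it is positive for $b<b_0$, so the first line of \eqref{eq:kappa} applies. Thus, for every $b\in(0,1]$ and for regular constants,
\begin{equation}\label{eq:final}
S_{r,s}\Psi_{\beta_{r,s}}=\kappa_{r,s}\Psi_{\beta^*_{r,s}} .
\end{equation}
Pairing with $\A$ gives \eqref{eq:hem}. The weak form follows by continuity in $\mu_L,\mu_R$, as in Lemma~\ref{lem:kappa}.
\end{proof}

\subsection{Completeness of the equations}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Equations \eqref{eq:final} and \eqref{eq:transfer} show that (3) implies (1), and (1) contains (2).

Assume (2) with $w\neq0$, and let $\beta$ be the smallest weight with $w_\beta\ne0$. Let $\V$ consist of $J$ boundary insertions of the same weight $\alpha=(2Q-\beta+2\s)/J$, with $J$ large, and let $\s\downarrow0$. The correlation functions of the $V_{\beta'}$ with $\beta'>\beta$ remain locally bounded in $\mathbf y$. If $\beta<Q$, then by \eqref{eq:H}, locally boundedly,
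\[
\s\,\ps{V_\beta(0)\V}_\H\longrightarrow F^0\coloneqq\prod_l|y_l|^{-\alpha\beta/2}\prod_{k<l}|y_k-y_l|^{-\alpha^2/2}.
\]

If $\beta=Q$, the same holds with $\s^2$ in place of $\s$. To see this, take $|y_l|>1$ and use the decomposition \eqref{eq:williams} in \eqref{eq:H}. The integral becomes $\int_\R\int_0^\infty e^{\s c}\,\E[e^{-\mc V}]\,dH\,dc$, and the expectation is $O(\min(1,e^{-c-H}))$. It tends to $1$ as $c+H\to-\infty$, uniformly in $H$. Indeed, the potential after time $T$ was bounded in Lemma~\ref{lem:Q}. The potential before time $T$ is bounded in the same way, because the expected number of integers $i<T$ with $H-Z_i\in[j,j+1]$ is $O(1+j)$. The integral is therefore equivalent to $\int_{-\infty}^0|c|e^{\s c}dc=\s^{-2}$.

In both cases we deduce that $w_\beta(\Lc)F^0=0$. Write $w_\beta\mathbf1_\beta=\mathsf P(a_{-1},a_{-2},\dots)\mathbf1_\beta$ in $\mc F_\beta$, with $\mathsf P$ a polynomial. The free field Ward identity gives
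\[
w_\beta(\Lc)F^0=\mathsf P\Big(\frac\alpha2\sum_ly_l^{-1},\ \frac\alpha2\sum_ly_l^{-2},\dots\Big)F^0 .
\]
For large $J$ the power sums involved are algebraically independent, so $\mathsf P=0$. Thus $w_\beta v_\beta$ lies in a proper submodule of $\mc M_\beta$. By (R3), it is a sum of terms $w'S_{r,s}v_\beta$ with $w'\in\mc U$ and $\beta_{r,s}=\beta$.

Modulo $\mc J$, we may replace each such term by $\kappa_{r,s}w'v_{\beta^*_{r,s}}$. The new element still satisfies (2), and its smallest weight is strictly larger. Each replacement raises the conformal weight by a positive integer, and conformal weights are at most $Q^2/4$. So only finitely many weights can occur, the procedure ends at $0$, and $w\in\mc J$.

Finally, if $\kappa_{r,s}\neq0$ the BPZ equation fails, because the correlation functions of $V_{\beta^*_{r,s}}$ are not all zero, by the limits above.
\end{proof}

\appendix
\section{Moment estimates up to the critical point}
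We prove Lemma~\ref{lem:gmc}. Constants are uniform for $b\in[b_0,1)$, where $b_0>0$.

\emph{Cascades.} Consider a Gaussian branching random walk $V$ on the dyadic intervals or squares, normalised by $\E\sum_{|I|=1}e^{-V(I)}=1$ and $\E\sum_{|I|=1}V(I)e^{-V(I)}=0$. Here $|I|$ is the generation. Let $W_b$ be the limit of $\sum_{|I|=n}e^{-bV(I)}$ divided by its mean.

The maximal inequality gives $\P(\inf V<-h)\le e^{-h}$ for $h\ge0$. By the many-to-one formula, $\E[W_b;\inf V\ge-h]$ is at most the probability that a Gaussian walk with drift of order $1-b$ stays above $-h$. This probability is at most $C(1-b)(1+h)$. Since $N_b\le C/(1-b)$,
\[
\P(N_bW_b>x)\le e^{-h}+C(1+h)/x .
\]
So $\E[(N_bW_b)^{3/4}]\le C$. The covariance of $X$ on $[0,1]$ dominates that of the corresponding tree field, up to an additive constant. Kahane's convexity inequality then gives $\E[(N_b\mc L([0,1]))^{3/4}]\le C$.

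\emph{The area near the boundary.} Cut $[0,1]\times(0,1]$ into the boxes $I\times(2^{-n-1},2^{-n}]$, with $I$ a dyadic interval of generation $n$. Let $\xi$ be the binary branching random walk with centred Gaussian steps of variance $2\ln2$. Up to an additive constant, the covariance of $X$ dominates that of the field equal to $\xi(I)$ plus an independent tree field in each box. The density of $\E\mc A$ is of order $(\Im x)^{-\gamma^2/2}$. So Kahane's inequality compares $N_b\mc A([0,1]\times(0,2^{-j}])$ with
\[
\mc B_j=\sum_{|I|\ge j}2^{-\gamma(Q-2)|I|}\,e^{-\gamma V(I)}\,N_bW_b^I,\qquad V(I)=2|I|\ln2-\xi(I).
\]
Here the $W^I_b$ are copies of $W_b$ independent of $V$, and $V$ is normalised as above.

If $\gamma\le\frac32$, subadditivity gives
\[
\E\,\mc B_j^{3/4}\le C\sum_{n\ge j}2^{-n(\frac12-\frac3{16}\gamma^2)}\le C\,2^{-5j/64}.
\]
If $\gamma\ge\frac32$, we use $Q\ge2$, the many-to-one formula, and the ballot estimate for a centred Gaussian walk $S$ (see \cite{AS}). They give
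\[
\E\big[\mc B_j^{3/4};\ \inf V\ge-h\big]\le C\sum_{n\ge j}\E\Big[e^{-(\frac{3\gamma}4-1)S_n};\ \min_{k\le n}S_k\ge-h\Big]\le Ce^h(1+j)^{-1/2}.
\]
Optimising over $h$ yields $\P(\mc B_j>x)\le C(1+j)^{-1/4}x^{-3/8}$.

In both cases $\E\,\mc B_j^{1/4}$ is bounded, and tends to $0$ uniformly in $b$ as $j\to\infty$. The same then holds for the area. Fatou's lemma extends these bounds to $b=1$. Continuity in $b$ is known for $\mc L$, and for $\mc A$ on compact subsets of $\H$ \cite{APS,Pow}. The estimate just proved extends it up to the boundary.

\emph{Negative moments.} Let $\mc Z$ be the logarithm of the mass of a rectangle or an interval. It is a limit in law of convex functions of a Gaussian field. By Ehrhard's inequality \cite{Ehr}, the function $x\mapsto\Phi^{-1}(\P(\mc Z\le x))$ is concave, where $\Phi$ is the standard Gaussian distribution function.

The measures have full support, including at $b=1$ \cite{Pow}. By continuity in $b$, the laws of $\mc Z$ therefore form a tight family for $b\in[b_0,1]$. Choose $x_1<x_2$ with $\P(\mc Z\le x_1)\le\frac14$ and $\P(\mc Z\le x_2)\ge\frac34$ for all such $b$. Concavity gives a uniform Gaussian bound on the lower tail of $\mc Z$, and hence on all negative moments. \qed

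\end{document}
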